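\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A short proof of chaos in temperature\\ in generic $2p$-spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Panchenko's theorem that generic even $p$-spin models, with or without external fields, are chaotic in temperature. A first moment count based on the Ghirlanda--Guerra identities shows that replicas can be duplicated, so a large overlap between the two systems would force them to share a barycenter. Flipping the spins at one site shows that this is impossible at two different temperatures.
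\end{abstract}

\section{Introduction}

A spin glass is chaotic in temperature if two configurations, drawn with the same disorder but at different temperatures, have an asymptotically nonrandom overlap, however close the temperatures are. The notion goes back to Fisher and Huse \cite{FH} and Bray and Moore \cite{BM}. Panchenko \cite{PChaos} proved that generic even $p$-spin models have this property. The purpose of this paper is to give a simpler proof of his theorem.

For $\sigma\in\Sigma_N=\{-1,+1\}^N$, let
$$
H_N(\sigma)=\sum_{p\geq 2}\gamma_pH_{N,p}(\sigma),\qquad
H_{N,p}(\sigma)=\frac{1}{N^{(p-1)/2}}\sum_{i_1,\ldots,i_p=1}^N g_{i_1\ldots i_p}\sigma_{i_1}\cdots\sigma_{i_p},
$$
where all $g_{i_1\ldots i_p}$ are independent standard Gaussian variables and $\sum_p 2^p\gamma_p^2<\infty$. The scalar product on $\Reals^N$ will always be normalized, $x\cdot y=N^{-1}\sum_{i\leq N}x_iy_i$ and $\|x\|^2=x\cdot x$. Thus $\sigma\cdot\rho$ is the overlap of two configurations, and
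$$
\e H_N(\sigma)H_N(\rho)=N\xi(\sigma\cdot\rho),\qquad \xi(x)=\sum_{p\geq 2}\gamma_p^2x^p.
$$

\noindent
\textbf{Definition.} \emph{The model is a generic even $p$-spin model if $\gamma_p=0$ for odd $p$, and the constants together with the powers $x^p$ for which $\gamma_p\neq0$ span a dense subspace of $C[0,1]$.}

\medskip
\noindent
We assume this throughout. The density holds exactly when $\sum_{p:\gamma_p\neq0}1/p=\infty$, by the M\"untz--Sz\'asz theorem. Let $(h^1,h^2)$ be any random vector with subgaussian coordinates, and let $(h_i^1,h_i^2)_{i\geq1}$ be i.i.d.\ copies of it, independent of the Gaussian disorder. For $\beta_1,\beta_2>0$, the two Gibbs measures are
$$
G_N^j(\sigma)=\frac{1}{Z_N^j}\exp\beta_j\Bigl(H_N(\sigma)+\sum_{i\leq N}h_i^j\sigma_i\Bigr),\qquad j=1,2.
$$
We write $\la\,\cdot\,\ra$ for the average over independent replicas $\sigma^1,\sigma^2,\ldots$ from $G_N^1$ and $\rho^1,\rho^2,\ldots$ from $G_N^2$.

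\begin{theorem}[Panchenko \cite{PChaos}]\label{ThMain}
Let $\beta_1\neq\beta_2$. Then, for some constant $\chi\in[-1,1]$,
$$
\lim_{N\to\infty}\e\bigl\la(\sigma^1\cdot\rho^1-\chi)^2\bigr\ra=0.
$$
If $\e(h^1)^2=0$ or $\e(h^2)^2=0$, then $\chi=0$.
\end{theorem}

Before \cite{PChaos}, Chen and Panchenko \cite{CP} and Chen \cite{Chen} had obtained chaos results for two systems whose coefficients $(\gamma_p)$ are suitably related but not proportional. Recently, Aronow and Lopatto \cite{AL} proved chaos in temperature at zero field for the Sherrington--Kirkpatrick model, and for even mixtures under a condition on the supports of the Parisi measures. Their result does not need genericity, and it does not contain Theorem \ref{ThMain}.

Let $c_1,c_2$ be the smallest points in the supports of the two Parisi measures. The main difficulty is to show that the cross-overlap cannot exceed $\sqrt{c_1c_2}$ in absolute value. In \cite{PChaos}, this is done by extending the Dovbysh--Sudakov representation to pairs of measures, proving invariance properties for such pairs, and deducing that replicas can be duplicated. The argument then splits according to how the two Parisi measures compare. One of the cases requires the Guerra--Talagrand bound, an analysis of the Parisi PDE and its stochastic control representation.

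We replace these steps by two elementary arguments. The first is a count. If a replica is far from all others in a given configuration, then it stays far from $M$ new replicas with probability at least of order $M^{-\alpha}$, where $\alpha<1$. By symmetry, the expected number of new replicas that could take its place and are far from each other is at least of order $M^{1-\alpha}$. This gives duplication. Duplication implies that, if $\sigma\cdot\rho$ is large, then $\sigma$ and $\rho$ have nearly the same scalar product with a test vector attached to a third replica $\tau$. The second argument exhibits a test vector for which this fails. At the sites where the local field of $\tau$ is very large and $\sigma$ and $\rho$ disagree, it is usually the colder of the two that points along the field. To see this, we only need to flip spins at one site and shift a Gaussian vector.

The strategy of duplicating replicas and comparing barycenters is Panchenko's \cite{PUltra,PChaos}, and Section \ref{SecInter} follows Section 6 of \cite{PChaos}. The estimate $M^{-\alpha}$ is a familiar P\'olya urn computation, see Lemma 2 in \cite{PChaos} or Appendix B in \cite{PPotts}. Our observation is that it already yields duplication. For overlaps with finitely many values, a different way around the invariance properties was found in \cite{PDiscrete}. Aronow and Lopatto \cite{AL} also compare two families of replicas, one at each temperature, and they use exponentials of cavity fields as test functions. Their methods rest on identifying spin distributions through the Parisi PDE, which we do not need.

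The results that we quote are stated in Propositions \ref{PropOne} and \ref{PropChen}. They are two standard facts about a single system, and Chen's results on small overlaps. All of them depend on the Parisi formula \cite{TPF}, all are quoted for the same purpose in \cite{PChaos}, and none involves the assumption $\beta_1\neq\beta_2$. We do not assume ultrametricity, which comes out as a special case of Lemma \ref{LemBary}.

\section{Asymptotic overlap arrays for coupled systems}

We call the $\sigma^\ell$ replicas of type $1$, and the $\rho^\ell$ replicas of type $2$. The letter $\tau$ stands for a replica of either type. For part (a) below, see \cite{TPM}, Theorem 14.11.6 in \cite{TBook} or Section 3.7 in \cite{PBook}. Part (b) is Theorem 1 in \cite{PGG} together with the remark that follows it.

\begin{proposition}\label{PropOne}
Let $\tau,\tau'$ be two replicas of type $j$.
\begin{enumerate}
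\item[(a)] The law of $|\tau\cdot\tau'|$ under $\e\la\,\cdot\,\ra$ converges weakly to a measure $\mu_j$ on $[0,1]$, the Parisi measure of the $j$th system.
\item[(b)] If $\gamma_p\neq0$, then $N^{-1}\e\bigl\la|H_{N,p}(\tau)-\e\la H_{N,p}(\tau)\ra|\bigr\ra\to0$.
\end{enumerate}
\end{proposition}

Let $c_j=\min\operatorname{supp}\mu_j$. When $\tau$ has type $j$, we also write $\beta_\tau,\mu_\tau,c_\tau$ for $\beta_j,\mu_j,c_j$.

We now define the test vectors. For $\tau\in\Sigma_N$, let $\tau^{i,\pm}$ be $\tau$ with its $i$th coordinate set to $\pm1$, and consider the local field
$$
z_i(\tau)=\tfrac12\bigl(H_N(\tau^{i,+})-H_N(\tau^{i,-})\bigr).
$$
For fixed $\tau,\tau'\in\Sigma_N$ and $r=\tau\cdot\tau'-\tau_i\tau_i'/N$, we have
$$
\e z_i(\tau)z_i(\tau')=\tau_i'\,\e z_i(\tau)H_N(\tau')=\frac N2\Bigl(\xi\bigl(r+\tfrac1N\bigr)-\xi\bigl(r-\tfrac1N\bigr)\Bigr).
$$
Hence both covariances are at most $\xi'(1)$ in absolute value and, uniformly in $i,\tau,\tau'$,
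\begin{equation}\label{cov}
\e z_i(\tau)z_i(\tau')=\xi'(\tau\cdot\tau')+O(1/N).
\end{equation}
In the same way, $|\e z_i(\tau)H_{N,p}(\tau')|\leq p|\gamma_p|$. Fix $K$ such that $\p(|h^1|+|h^2|\leq K)>0$. Given a parameter $t>0$, to be chosen in Section \ref{SecLarge}, define $v(\tau)\in\Reals^N$ by
$$
v_i(\tau)=I_i\,e^{tz_i(\tau)},\qquad I_i=I\bigl(|h_i^1|+|h_i^2|\leq K\bigr).
$$

Let $\e_g$ denote the expectation with the external fields fixed, and view $H_N$ as a Gaussian vector indexed by $\Sigma_N$. If $Y$ is a linear function of $H_N$ and $F\geq0$ is measurable, then the Gaussian shift formula reads
\begin{equation}\label{shift}
\e_g\,e^{Y}F(H_N)=e^{\e Y^2/2}\,\e_gF\bigl(H_N+\e(YH_N)\bigr).
\end{equation}
We always combine it with the following remark: adding to $H_N$ a function bounded by $L$ multiplies each weight $G_N^j(\tau)$ by a factor between $e^{-2\beta_jL}$ and $e^{2\beta_jL}$. For example, taking $Y=ktz_i(\tau)$ and $F=G_N^j(\tau)$, and summing over $\tau$, we get
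\begin{equation}\label{moments}
\sup_{N}\max_{i\leq N}\e\bigl\la v_i(\tau)^k\bigr\ra<\infty\quad\mbox{for all }k\geq1.
\end{equation}

Consider the array of all scalar products among the vectors $\tau$ and $v(\tau)$, where $\tau$ runs over all replicas. By (\ref{moments}), its entries have bounded moments of every order. So any subsequence has a further subsequence along which the array converges in distribution under $\e\la\,\cdot\,\ra$. We call such a limit an \emph{asymptotic array}. We keep the notation $\tau\cdot\tau'$, $v(\tau)\cdot\tau'$, and so on, for its entries, and we write $\p$ and $\e$ without brackets for its law.

For a finite set $S$ of replicas, let $R^S$ be the submatrix indexed by $\tau$ and $v(\tau)$ for $\tau\in S$. It is nonnegative definite, so we can treat its entries as scalar products of Euclidean vectors, with $\|\tau\|=1$. The law of the array is invariant under permutations of replicas of the same type.

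The next lemma is the form of the Ghirlanda--Guerra identities \cite{GG} for coupled systems that was introduced in \cite{CP}. We check that the test vectors do not affect it.

\begin{lemma}\label{LemGG}
Let $S$ consist of $n$ replicas of type $1$ and $m$ replicas of type $2$. Let $\tau\in S$, and let $\sigma,\rho\notin S$ have types $1$ and $2$. In any asymptotic array, for bounded measurable $\Phi=\Phi(R^S)$ and bounded measurable even $\psi$,
\begin{equation}\label{GG}
\e\,\Phi\Bigl(n\beta_1\psi(\tau\cdot\sigma)+m\beta_2\psi(\tau\cdot\rho)\Bigr)
=\e\,\Phi\Bigl(\beta_\tau\int\!\psi\,d\mu_\tau+\sum_{\tau'\in S\setminus\{\tau\}}\beta_{\tau'}\psi(\tau\cdot\tau')\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ be smooth with compact support, and let $\gamma_p\neq0$. Gaussian integration by parts gives
$$
\frac{\e\la\Phi H_{N,p}(\tau)\ra}{N\gamma_p}
=\e\Bigl\la\Phi\Bigl(\sum_{\tau'\in S}\beta_{\tau'}(\tau\cdot\tau')^p-n\beta_1(\tau\cdot\sigma)^p-m\beta_2(\tau\cdot\rho)^p\Bigr)\Bigr\ra+O(1/N).
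$$
The main term comes from differentiating the Gibbs weights, and the error from differentiating $\Phi$. Indeed, the derivative of $v_i(\tau')$ is $tv_i(\tau')\,\e z_i(\tau')H_{N,p}(\tau)$, which is at most $tp|\gamma_p|v_i(\tau')$ in absolute value. So, by (\ref{moments}), the derivative of $\Phi$ contributes $O(1)$ before we divide by $N$.

Similarly, Proposition \ref{PropOne}(a) gives $\e\la H_{N,p}(\tau)\ra/(N\gamma_p)\to\beta_\tau(1-\int x^pd\mu_\tau)$. By Proposition \ref{PropOne}(b), the left side of the display converges along our subsequence to this number times $\e\Phi$. This proves (\ref{GG}) for $\psi(x)=x^p$. For constant $\psi$ the identity is trivial, so by genericity it holds for all continuous even $\psi$. Each side is the integral of $\Phi\otimes\psi$ against a finite measure, and therefore the identity extends to bounded measurable functions.
\end{proof}

\section{Duplication property}

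In this section, we work with an arbitrary asymptotic array. Let $S$ be a finite set of replicas, let $\tau\in S$, and let $A$ be an event determined by $R^S$. Set $\tau_1=\tau$, and let $\tau_2,\tau_3,\ldots$ be distinct replicas outside $S$ of the same type as $\tau$ (in this section, subscripts label replicas). We write $A(\tau_\ell)$ for the event $A$ with $\tau_\ell$ in place of $\tau$.

\begin{theorem}[Duplication]\label{ThDup}
Suppose that $\p(A)>0$, that $a>c_\tau$ and that, almost surely on $A$,
\begin{equation}\label{far}
|\tau\cdot\tau'|\leq a\quad\mbox{for all }\tau'\in S\setminus\{\tau\}.
\end{equation}
Then, for every $k\geq1$,
\begin{equation}\label{dup}
\p\bigl(A(\tau_1),\ldots,A(\tau_k)\mbox{ all occur, and }|\tau_\ell\cdot\tau_{\ell'}|\leq a\mbox{ for all }\ell<\ell'\leq k\bigr)>0.
\end{equation}
If $\tau$ has type $1$ and $|\sigma^1\cdot\rho^1|=|\sigma^1\cdot\rho^2|$ almost surely, then it is enough to assume (\ref{far}) for $\tau'$ of type $1$.
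\end{theorem}

\begin{proof}
By symmetry, we can assume that $\tau$ has type $1$. Let $\psi(x)=I(|x|>a)$ and $\alpha=\int\psi\,d\mu_1$. Since $a>c_1$, we have $\alpha<1$. Consider the events
$$
B_M=A\cap\bigl\{|\tau_1\cdot\tau_\ell|\leq a\mbox{ for }2\leq\ell\leq M\bigr\},\qquad M\geq1.
$$
Apply (\ref{GG}) to the set $S\cup\{\tau_2,\ldots,\tau_M\}$, with $\Phi=I_{B_M}$ and $\sigma=\tau_{M+1}$. By (\ref{far}), the sum over $\tau'$ on the right vanishes, and we drop the nonnegative term $m\beta_2\psi(\tau\cdot\rho)$ on the left. In the setting of the last sentence of the theorem, the sum over $\tau'$ equals this term on $B_M$, and the two cancel. In both cases, since our set contains at least $M$ replicas of type $1$,
$$
M\bigl(\p(B_M)-\p(B_{M+1})\bigr)\leq\alpha\,\p(B_M).
$$
Therefore $\p(B_M)\geq\p(A)\prod_{\ell=1}^{M-1}(1-\alpha/\ell)$. The product is of order $M^{-\alpha}$, so $M\p(B_M)\to\infty$.

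Call an index $\ell\leq M$ good if $A(\tau_\ell)$ occurs and $|\tau_\ell\cdot\tau_{\ell'}|\leq a$ for all other $\ell'\leq M$. By exchangeability, the expected number of good indices is $M\p(B_M)$. For large $M$ this exceeds $k$, so some fixed set of $k$ indices is good with positive probability. By exchangeability again, this gives (\ref{dup}).
\end{proof}

On the event in (\ref{dup}), the barycenter $\bar\tau=k^{-1}\sum_{\ell\leq k}\tau_\ell$ satisfies
\begin{equation}\label{bary}
\|\bar\tau\|^2\leq a+1/k.
\end{equation}
As a result, we can use the Cauchy--Schwarz inequality as if replicas had squared length $a$.

\begin{lemma}\label{LemBary}
Let $\tau,\tau',\tau''$ be distinct replicas, and let $x$ be either $\tau''$ or $v(\tau'')$. Let $a>\max(c_\tau,c_{\tau'})$ and $s\in\{-1,+1\}$. Almost surely on the event
$E_a=\{|\tau\cdot\tau'|,|\tau\cdot\tau''|,|\tau'\cdot\tau''|\leq a\}$,
\begin{equation}\label{CS}
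(x\cdot\tau-s\,x\cdot\tau')^2\leq2(a-s\,\tau\cdot\tau')\,\|x\|^2.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that, for each rational $\lambda$,
$$
Q(\tau,\tau')=2(a-s\,\tau\cdot\tau')+2\lambda(x\cdot\tau-s\,x\cdot\tau')+\lambda^2\|x\|^2
$$
is nonnegative almost surely on $E_a$. If not, then $A=E_a\cap\{Q(\tau,\tau')\leq-\delta\}$ has positive probability for some $\delta>0$. Apply Theorem \ref{ThDup} to $A$ and $\tau$. On the resulting event (\ref{dup}), the overlaps of $\tau'$ with $\tau_1,\ldots,\tau_k,\tau''$ are at most $a$ in absolute value, so we can apply Theorem \ref{ThDup} again, to this event and $\tau'$. Thus, with positive probability, $Q(\tau_\ell,\tau'_{\ell'})\leq-\delta$ for all $\ell,\ell'\leq k$ and both barycenters satisfy (\ref{bary}). Then
$$
0\leq\|\bar\tau-s\bar\tau'+\lambda x\|^2\leq\frac2k+\frac1{k^2}\sum_{\ell,\ell'\leq k}Q(\tau_\ell,\tau'_{\ell'})\leq\frac2k-\delta,
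$$
which is false for large $k$.
\end{proof}

Take $x=\tau''$, let $s$ be the sign of $\tau\cdot\tau'$, and let $a$ decrease to $|\tau\cdot\tau'|$ through rational values. We find that, almost surely,
\begin{equation}\label{ultra}
|\tau\cdot\tau'|\geq\max\bigl(c_\tau,c_{\tau'},|\tau\cdot\tau''|,|\tau'\cdot\tau''|\bigr)
\quad\Longrightarrow\quad|\tau\cdot\tau''|=|\tau'\cdot\tau''|.
\end{equation}
For three replicas of one type this is the ultrametricity of \cite{PUltra}, and in general it is the joint clustering of \cite{PChaos}.

\section{Large values of the overlap}\label{SecLarge}

The assumption $\beta_1\neq\beta_2$ enters the proof only through the following result.

\begin{theorem}\label{ThLarge}
If $\beta_1\neq\beta_2$ then, in any asymptotic array, $|\sigma^1\cdot\rho^1|\leq\max(c_1,c_2)$ almost surely.
\end{theorem}

In this section, we abbreviate $\sigma=\sigma^1$, $\rho=\rho^1$, $\tau=\sigma^2$ and $v=v(\tau)$. Given $u\in(0,1]$, let
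$$
U_\eps=\bigl\{|\sigma\cdot\rho-u|<\eps,\ |\tau\cdot\rho-u|<\eps,\ |\tau\cdot\sigma|<u+\eps\bigr\}.
$$
We first show that $v$ distinguishes the colder replica from the hotter one on this event.

\begin{lemma}\label{LemFlip}
Let $\beta_1<\beta_2$ and $u\in(0,1]$. There exist $t,\eps_0,L>0$ such that, in any asymptotic array with parameter $t$,
\begin{equation}\label{flip}
\e\,\Phi\bigl(1+\|v\|^2\bigr)\leq L\,\e\,\Phi\,(v\cdot\rho-v\cdot\sigma)
\end{equation}
for every continuous function $\Phi\geq0$ of $(\sigma\cdot\rho,\tau\cdot\rho,\tau\cdot\sigma)$ that vanishes outside $U_{\eps_0}$.
\end{lemma}

\begin{proof}
We work at finite $N$ and fix a site $i$. For a triple $T=(\sigma,\rho,\tau)\in\Sigma_N^3$, let $w(T)=G_N^1(\sigma)G_N^2(\rho)G_N^1(\tau)$. Let $T'$ be obtained from $T$ by setting $\sigma_i=-1$ and $\rho_i=+1$. Then
$$
w(T')=w(T)\exp\bigl(Y+(1-\rho_i)\beta_2h_i^2-(1+\sigma_i)\beta_1h_i^1\bigr),
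$$
where
$$
Y=(1-\rho_i)\beta_2z_i(\rho)-(1+\sigma_i)\beta_1z_i(\sigma).
$$
Apply (\ref{shift}) with this $Y$ and $F=v_iw(T)$. The shift $\e(YH_N)$ is bounded by $2(\beta_1+\beta_2)\xi'(1)$, so it changes $w(T)$ by a bounded factor. It multiplies $v_i$ by exactly $\exp(t\,\e Yz_i(\tau))$. Since $|h_i^1|+|h_i^2|\leq K$ whenever $v_i\neq0$, we obtain
\begin{equation}\label{compare}
\e_g\,v_iw(T')\geq\exp\bigl(t\,\e Yz_i(\tau)-C\bigr)\,\e_g\,v_iw(T),
\end{equation}
where $C\geq0$ depends only on $\beta_1,\beta_2,\xi$ and $K$. The key point is that $C$ does not depend on $t$.

Let $\delta=(\beta_2-\beta_1)\xi'(u)>0$. If $(\sigma_i,\rho_i)=(+1,-1)$ then, by (\ref{cov}),
$$
\e Yz_i(\tau)=2\beta_2\xi'(\tau\cdot\rho)-2\beta_1\xi'(\tau\cdot\sigma)+O(1/N).
$$
The function $\xi'$ is continuous and increasing on $[-1,1]$, so we can choose $\eps_0$ such that this is at least $\delta$ on $U_{\eps_0}$ for all large $N$. Now fix $t=(C+\log2)/\delta$. For these triples, the exponential factor in (\ref{compare}) is at least $2$. For every triple, it is at least $1/L$. Here and below, $L$ denotes a constant that may depend on $t$, but not on $N$, $i$ or $\Phi$.

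For two signs $b,b'$, let
$$
W_i(b,b')=\e\bigl\la\Phi\,v_i\,I(\sigma_i=b,\rho_i=b')\bigr\ra.
$$
The map $T\mapsto T'$ is a bijection from the triples with $(\sigma_i,\rho_i)=(b,b')$ onto those with $(\sigma_i,\rho_i)=(-1,+1)$. It changes each overlap by at most $2/N$, so it changes $\Phi$ by $o(1)$. Multiply (\ref{compare}) by $\Phi(T)$, sum over the triples with given $(\sigma_i,\rho_i)$, and average over the external fields. Using (\ref{moments}) for the error terms, we get, uniformly in $i$,
$$
2W_i(+,-)\leq W_i(-,+)+o(1),\qquad W_i(b,b')\leq LW_i(-,+)+o(1).
$$
Consequently,
$$
\e\bigl\la\Phi\,v_i(\rho_i-\sigma_i)\bigr\ra=2W_i(-,+)-2W_i(+,-)\geq W_i(-,+)-o(1)\geq\frac1{4L}\,\e\la\Phi\,v_i\ra-o(1).
$$
Next, (\ref{shift}) with $Y=tz_i(\tau)$ and $Y=2tz_i(\tau)$ shows that $\e_g\,v_iw(T)$ and $\e_g\,v_i^2w(T)$ both lie within constant factors of $I_i\,\e_gw(T)$. Hence
$$
\e\bigl\la\Phi\,(I_i+v_i^2)\bigr\ra\leq L\,\e\bigl\la\Phi\,v_i(\rho_i-\sigma_i)\bigr\ra+o(1).
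$$
Finally, average over $i\leq N$. By the law of large numbers, $N^{-1}\sum_iI_i$ converges in $L^1$ to a positive constant. The moment bounds (\ref{moments}) allow us to pass to the limit in the other terms, and (\ref{flip}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThLarge}]
Suppose that the support of $\sigma\cdot\rho$ contains a point $u$ with $|u|>\max(c_1,c_2)$. Label the systems so that $\beta_1<\beta_2$. Since $H_N$ is even, replacing $h^2$ by $-h^2$ reverses the sign of the cross-overlap and leaves $\mu_2$ unchanged, so we can assume that $u>0$. Take $t,\eps_0,L$ from Lemma \ref{LemFlip}. The law of $\sigma\cdot\rho$ does not involve $t$, so after passing to a further subsequence we can assume that our array has this parameter $t$.

Let $\eps\leq\eps_0$. Duplicate $\sigma$ by Theorem \ref{ThDup}, with $A=\{|\sigma\cdot\rho-u|<\eps/2\}$, $a=u+\eps/2$ and $k=2$. This shows that $\p(U_\eps)>0$. By Lemma \ref{LemBary} for the pair $\rho,\sigma$, with $x=v$, $a=u+\eps$ and $s=1$, almost surely on $U_\eps$,
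$$
v\cdot\rho-v\cdot\sigma\leq2\sqrt\eps\,\|v\|\leq\sqrt\eps\,\bigl(1+\|v\|^2\bigr).
$$
Insert this into (\ref{flip}), with a continuous $\Phi\geq0$ that is positive exactly on $U_\eps$. The left side of (\ref{flip}) is finite and positive, so $1\leq L\sqrt\eps$. This is a contradiction for small $\eps$.
\end{proof}

\section{Intermediate values of the overlap}\label{SecInter}

When $c_1\neq c_2$, one more round of duplication improves the bound.

\begin{theorem}\label{ThInter}
If $\beta_1\neq\beta_2$ then, in any asymptotic array, $|\sigma^1\cdot\rho^1|\leq\sqrt{c_1c_2}$ almost surely.
\end{theorem}

\begin{proof}
Label the systems so that $c_1\leq c_2$. By Theorem \ref{ThLarge}, all cross-overlaps are at most $c_2$ in absolute value, while $|\rho^1\cdot\rho^2|\geq c_2$. So (\ref{ultra}), applied to $\rho^1,\rho^2,\sigma^1$, gives $|\sigma^1\cdot\rho^1|=|\sigma^1\cdot\rho^2|$ almost surely.

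Suppose that $A=\{s\,\sigma^1\cdot\rho^1\geq u\}$ has positive probability for some $u>0$ and some sign $s$. Let $\eps>0$. By the last sentence of Theorem \ref{ThDup}, we can duplicate $\sigma^1$ with $a=c_1+\eps$. We can then duplicate $\rho^1$ with $a=c_2+\eps$, because the cross-overlaps satisfy (\ref{far}) for this $a$. Thus, with positive probability, $s\,\sigma^\ell\cdot\rho^{\ell'}\geq u$ for all $\ell,\ell'\leq k$ and, by (\ref{bary}),
$$
u^2\leq(\bar\sigma\cdot\bar\rho)^2\leq\|\bar\sigma\|^2\|\bar\rho\|^2\leq(c_1+\eps+1/k)(c_2+\eps+1/k).
$$
Letting $k\to\infty$ and $\eps\to0$ gives $u\leq\sqrt{c_1c_2}$.
\end{proof}

\section{Small values of the overlap}

As in \cite{PChaos}, the remaining values are covered by Theorems 4 and 7 of Chen \cite{Chen}. These hold for all $\beta_1,\beta_2>0$, equal or not, and we use them in the following form.

\begin{proposition}[Chen \cite{Chen}]\label{PropChen}
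If $\e(h^j)^2=0$, then $c_j=0$. If $\e(h^1)^2>0$ and $\e(h^2)^2>0$, then there is a constant $\chi$ with $|\chi|\leq\sqrt{c_1c_2}$ such that, for each $\delta>0$, one can find $\eps>0$ for which
\begin{equation}\label{small}
\lim_{N\to\infty}\e\bigl\la I\bigl(|\sigma^1\cdot\rho^1|\leq\sqrt{c_1c_2}+\eps,\ |\sigma^1\cdot\rho^1-\chi|>\delta\bigr)\bigr\ra=0.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{ThMain}]
Theorem \ref{ThInter} applies to every subsequential limit, so for all $\eps>0$,
\begin{equation}\label{notlarge}
\lim_{N\to\infty}\e\bigl\la I\bigl(|\sigma^1\cdot\rho^1|\geq\sqrt{c_1c_2}+\eps\bigr)\bigr\ra=0.
\end{equation}
If one of the external fields vanishes, then $c_1c_2=0$, and (\ref{notlarge}) says that $\sigma^1\cdot\rho^1\to0$ in probability. Otherwise, (\ref{small}) and (\ref{notlarge}) show that $\sigma^1\cdot\rho^1\to\chi$ in probability. The overlap is bounded, so in both cases it also converges in $L^2$.
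\end{proof}

\end{document}
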